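\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\fm}{\mathfrak m}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\kp}{\varkappa}
\newcommand{\bA}{{\boldsymbol A}}
\newcommand{\bF}{{\boldsymbol F}}
\newcommand{\bG}{{\boldsymbol G}}
\newcommand{\bP}{{\boldsymbol P}}
\newcommand{\bQ}{{\boldsymbol Q}}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\LL}{L}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\II}{I}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
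\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{ntn}[lem]{Notation}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{pfA}[lem]{Proof of Theorem A}
\newtheorem{pfB}[lem]{Proof of Theorem B}
\newtheorem{pfC}[lem]{Proof of Theorem C}
\numberwithin{equation}{lem}

\begin{document}

\title[Acyclic complexes by counting lengths]{Acyclic complexes over local
  rings with radical cube zero, by counting lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Christensen and Veliche described the non-Gorenstein local rings
  $(R,\fm)$ with $\fm^3=0$ that carry a non-zero minimal acyclic complex
  of finitely generated free modules. We give a short, self-contained
  proof of their structure theorem, and of their results on ranks and on
  total acyclicity. A separate argument shows that their formula for the
  Bass series needs no hypothesis on the dual complex.
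\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm,k)$ be a commutative noetherian local ring. All modules in
this note are finitely generated, and $\ell(M)$ is the length of a
module $M$.

We call a complex of free $R$-modules
\begin{equation*}
  \bA\ =\ \cdots \longrightarrow A_{i+1} \xrightarrow{\partial_{i+1}} A_i
  \xrightarrow{\ \partial_i\ } A_{i-1} \longrightarrow \cdots
\end{equation*}
\emph{minimal} when $\partial(\bA)\subseteq\fm\bA$, \emph{acyclic} when
it is exact in every degree, and \emph{totally acyclic} when both $\bA$
and $\bA^*=\Hom_R(\bA,R)$ are acyclic. The cohomology of $\bA^*$ at
$A_i^*$ is written $\HH^i(\bA^*)$. With $\Soc R=(0:\fm)$, the invariants
of $R$ that concern us are
\begin{gather*}
  e=\rank_k\fm/\fm^2,\qquad r=\rank_k\Soc R,\\
  \beta_j=\rank_k\Tor^R_j(k,k),\qquad \mu^j=\rank_k\Ext_R^j(k,R),
\end{gather*}
along with the Poincar\'e series $\PP^R_k(t)=\sum_j\beta_jt^j$ and the
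Bass series $\II_R(t)=\sum_j\mu^jt^j$.

Yoshino \cite{Yos} discovered that a non-Gorenstein ring with $\fm^3=0$
has to be very special to carry a non-zero minimal totally acyclic
complex. Jorgensen and \c{S}ega \cite{JS} showed that over such rings
acyclicity is weaker than total acyclicity. Christensen and Veliche
\cite{CV} then proved the three theorems below. They share the following
hypotheses, which are in force for the rest of this note:
\begin{quote}
  \emph{The ring $R$ satisfies $\fm^3=0\ne\fm^2$ and is not Gorenstein,
  that is, $r\ge2$; and $\bA$ is a non-zero minimal acyclic complex.}
\end{quote}

\begin{thmA}
  The following assertions hold.
  \begin{itemize}
  \item[\rm(a)] $\Soc R=\fm^2$.
  \item[\rm(b)] $e=r+1$, and hence $\ell(R)=2e$.
  \item[\rm(c)] $\PP^R_k(t)=\dfrac{1}{(1-t)(1-rt)}$.
  \item[\rm(c$'$)] $\gr_\fm(R)$ is a Koszul algebra.
  \item[\rm(d)] $\II_R(t)=\dfrac{r-t}{1-rt}$, provided that
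    $\HH^n(\bA^*)=0$ for at least one $n\in\BZ$.
  \end{itemize}
\end{thmA}

The second theorem describes the ranks of the modules in $\bA$.

\begin{thmB}
  Set $\kp=\inf\{i\in\BZ\mid k\text{ is a direct summand of }
  \Coker\partial_{i+2}\}$. There is an integer $a>0$ for which one of
  two cases occurs.
  \begin{itemize}
  \item[\rm(I)] $\kp=\infty$. Then $\rank_RA_i=a$ and
    $\ell(\Coker\partial_i)=ae$ for every $i\in\BZ$.
  \item[\rm(II)] $\kp\in\BZ$. Then $\rank_RA_i=a$ and
    $\ell(\Coker\partial_{i+2})=ae$ for $i\le\kp$, whereas
    $\rank_RA_{i+1}>\rank_RA_i$ for $i\ge\kp$.
  \end{itemize}
\end{thmB}

The third one is about the dual complex.

\begin{thmC}
  For $\mathcal H=\{i\in\BZ\mid \HH^i(\bA^*)=0\}$, each condition below
  implies the next.
  \begin{itemize}
  \item[$(i)$] $\mathcal H$ is not bounded above.
  \item[$(ii)$] The rank of $A_i$ does not depend on $i$.
  \item[$(iii)$] Every integer $l$ with $l-1,\,l+1\in\mathcal H$ lies in
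    $\mathcal H$.
  \end{itemize}
  Consequently, $\bA$ is totally acyclic if $\mathcal H$ contains at
  least two of any three consecutive integers.
\end{thmC}

The proof of Theorem~A in \cite{CV} draws on the strict growth of the
numbers $\beta_j$, on Lescot's results on Betti numbers and exceptional
modules \cite{Les85}, on two theorems of L\"ofwall \cite{Lof}, and on a
computation by Huneke, \c{S}ega, and Vraciu \cite{HSV} for the first
syzygy of the injective hull of $k$. Ringel and Zhang
\cite[thm.~1.3]{RZ1} have since proved versions of part (b) and Theorem~B
for local algebras that need not be commutative. In
\cite[prop.~4.6]{RZ2} they also extend the lemma of Lescot behind part
(c), by an induction that carries a property of the syzygies of one
module over to the syzygies of $k$.

The proof given here needs only the Krull--Schmidt theorem, minimal free
resolutions, and long exact sequences. The savings come from three
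observations.
\begin{itemize}
\item The number of indecomposable summands of $\Ker\partial_i$ does not
  decrease with $i$, and it increases whenever $k$ is one of them. This
  gives $\kp>-\infty$ and (a) with no information on Betti numbers.
\item The sequence $\beta_j-r\beta_{j-1}$ starts at $1$, does not
  decrease, and is at most $1$. This gives (c) and (c$'$) together, with
  no exceptional modules and no criterion for Koszulness beyond the
  definition.
\item The surjection $R/\fm^2\to k$ factors through every module
  $\Ker\partial_i$. This gives (d) without resolving the injective hull.
\end{itemize}
The divisibility argument for (b) is taken, in condensed form, from the
appendix of \cite{CV}. Other debts are recorded where they occur.

Theorems A--C are proved in Sections \ref{sec:lemmas} and
\ref{sec:proofs}. Section~\ref{sec:remarks} is a supplement, in which the
proviso in Theorem~A(d) is removed.

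\section{Minimal complexes over local rings with $\fm^3=0$}
\label{sec:lemmas}

\begin{ntn}
  \label{notation}
  Set $b_i=\rank_RA_i$ and
  $Z_i=\Ker\partial_i=\im\partial_{i+1}\cong\Coker\partial_{i+2}$.
  Since $\bA$ is minimal, $Z_i$ lies in $\fm A_i$ and $\partial_i$
  vanishes on $(\Soc R)A_i$. Thus $Z_i$ is annihilated by $\Soc R$, in
  particular by $\fm^2$, and
  \begin{equation}
    \label{chain}
    \fm Z_i\subseteq\fm^2A_i\subseteq(\Soc R)A_i=\Soc Z_i .
  \end{equation}
  A module $M$ has $k$ as a direct summand if and only if
  $\Soc M\not\subseteq\fm M$. Hence \emph{both inclusions in
  \eqref{chain} are equalities if and only if $k$ is not a direct summand
  of $Z_i$.}

  The complex $\cdots\to A_{i+2}\to A_{i+1}$ is a minimal free resolution
  of $Z_i$, so
  \begin{equation}
    \label{shift}
    \begin{aligned}
      \rank_k\Tor_j^R(Z_i,k)&=b_{i+j+1} &&\text{for } j\ge0,\\
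      \Ext^j_R(Z_i,R)&\cong\HH^{i+j+1}(\bA^*) &&\text{for } j\ge1.
    \end{aligned}
  \end{equation}
  By \eqref{chain} and \eqref{shift} the conditions $A_i=0$, $Z_i=0$, and
  $A_{i+1}=0$ are equivalent. As $\bA\ne0$, all the modules $A_i$ and
  $Z_i$ are non-zero.
\end{ntn}

The first lemma is known; see \cite[rem.~2.2]{CV} and
\cite[thm.~1.3]{RZ1}. We derive it from the fact that $k$ is too small to
be a second syzygy, which is also noted in \cite[lem.~3.2]{RZ1}.

\begin{lem}
  \label{summands}
  For $i\ll0$ the module $Z_i$ has no direct summand isomorphic to $k$.
  In other words, $\kp>-\infty$.
\end{lem}

\begin{proof}
  Let $n_i\ge1$ be the number of terms in a decomposition of $Z_i$ into
  indecomposable modules. Take such a decomposition
  $Z_{i-1}=\bigoplus_pX_p$ and minimal free covers $G_p\to X_p$, with
  kernels $Y_p$. By uniqueness of minimal free covers,
  $Z_i\cong\bigoplus_pY_p$. Since $\Soc R$ annihilates $X_p$, the module
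  $Y_p$ contains $(\Soc R)G_p$, whence $\ell(Y_p)\ge r\ge2$.

  It follows that $n_i\ge n_{i-1}$. If equality holds, then the $Y_p$ are
  the indecomposable summands of $Z_i$, and none of them is $k$. Equality
  does hold for $i\ll0$, because $n_0\ge n_{-1}\ge n_{-2}\ge\cdots\ge1$.
\end{proof}

The inequality in the next lemma is Lescot's \cite[lem.~3.5]{Les85}. The
complexes $\LL_i$ are the strands of the linear part of $\bF$; see
\cite{HI} and \cite[3.3 and 4.1]{RZ2}.

\begin{lem}
  \label{strand}
  Assume $\Soc R=\fm^2$. Let $\bF$ be a minimal complex of free modules,
  of ranks $f_i$, in which every cycle that lies in $\fm\bF$ is a
  boundary. For each $i$ one has
  \begin{equation*}
    f_{i+1}-ef_i+rf_{i-1}\ge0,
  \end{equation*}
  with equality if and only if the following complex, whose maps are
  induced by the differential of $\bF$, is exact:
  \begin{equation*}
    \LL_i(\bF)\ =\quad 0\longrightarrow F_{i+1}/\fm F_{i+1}
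    \longrightarrow \fm F_i/\fm^2F_i\longrightarrow\fm^2F_{i-1}
    \longrightarrow0 .
  \end{equation*}
\end{lem}

\begin{proof}
  The three vector spaces have ranks $f_{i+1}$, $ef_i$, and $rf_{i-1}$.
  The hypothesis on cycles makes $\LL_i(\bF)$ exact in the middle, so
  $f_{i+1}-ef_i+rf_{i-1}$ is the sum of the ranks of its homology at the
  two ends.
\end{proof}

Computing a series from the vanishing of maps induced by $R/\fm^2\to k$
is a familiar technique for Poincar\'e series; see for instance
\cite{Seg}. Here it is applied to the Bass series. The formula should be
compared with \cite[lem.~1.8]{CV}.

\begin{lem}
  \label{bass}
  Assume $\Soc R=\fm^2$. If for every $j\ge1$ there is a module
  $M_j\ne0$ with $\fm^2M_j=0$ and $\Ext_R^j(M_j,R)=0$, then
  \begin{equation*}
    (1-et+rt^2)\II_R(t)=r-et+t^2 .
  \end{equation*}
\end{lem}

\begin{proof}
  Set $T=R/\fm^2$, and note that $\Hom_R(T,R)\cong(0:\fm^2)=\fm$ has
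  length $e+r$. Applying $\Hom_R(-,R)$ to $0\to k^r\to R\to T\to0$ gives
  \begin{equation*}
    \ell(\Ext^1_R(T,R))=r\mu^0-1\qquad\text{and}\qquad
    \ell(\Ext^j_R(T,R))=r\mu^{j-1}\quad\text{for } j\ge2 .
  \end{equation*}

  The canonical map $T\to k$ factors through $M_j$: choose a surjection
  $M_j\to k$, and send $1\in T$ to a preimage of $1\in k$. Therefore
  $\Ext^j_R(k,R)\to\Ext_R^j(T,R)$ is zero for every $j\ge1$, and the long
  exact sequence of $0\to k^e\to T\to k\to0$ breaks into exact sequences
  \begin{gather*}
    0\to\Hom_R(k,R)\to\Hom_R(T,R)\to\Hom_R(k,R)^e\to\Ext^1_R(k,R)\to0,\\
    0\to\Ext^j_R(T,R)\to\Ext^j_R(k,R)^e\to\Ext_R^{j+1}(k,R)\to0
    \qquad(j\ge1).
  \end{gather*}
  As $\mu^0=r$, taking lengths yields
  \begin{equation*}
    \mu^1=e\mu^0-e,\qquad \mu^2=e\mu^1-r\mu^0+1,\qquad
    \mu^{j+1}=e\mu^j-r\mu^{j-1}\quad(j\ge2).
  \end{equation*}
  This is the asserted identity, coefficient by coefficient.
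\end{proof}

\section{Proofs of Theorems A--C}
\label{sec:proofs}

By Lemma~\ref{summands}, either $\kp$ is an integer or $\kp=\infty$. In
the latter case, a condition such as $i\le\kp$ is satisfied by every
integer $i$.

\begin{pfA}
  \label{proofA}
  (a): For $i<\kp$ the inclusions \eqref{chain} are equalities, and $A_i$
  is a non-zero free module. Hence $\fm^2=\Soc R$.

  (b): The differential identifies $A_{i+1}/\fm A_{i+1}$ with
  $Z_i/\fm Z_i$ and maps $\fm A_i$ onto $\fm Z_{i-1}$. The homology
  modules at the two ends of $\LL_i(\bA)$ are therefore
  \begin{equation}
    \label{ends}
    \fm^2A_i/\fm Z_i\qquad\text{and}\qquad\fm^2A_{i-1}/\fm Z_{i-1}.
  \end{equation}
  Both vanish for $i<\kp$, so Lemma~\ref{strand} gives
  \begin{equation}
    \label{recursion}
    b_{i+1}+rb_{i-1}=eb_i\qquad\text{for } i<\kp .
  \end{equation}
  For these $i$ one gets
  $(b_{i+1}+rb_{i-1})b_{i-1}=eb_ib_{i-1}=(b_i+rb_{i-2})b_i$, which says
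  that the integers $D_i=b_{i+1}b_{i-1}-b_i^2$ satisfy $D_i=rD_{i-1}$.
  Being divisible by every power of $r\ge2$, they are zero. Thus the
  ratio $q=b_{i-1}/b_i$ is the same for all $i\le\kp$. It is a positive
  integer, since $q^jb_i=b_{i-j}$ is one for every $j\ge0$. Now
  \eqref{recursion} reads $1+rq^2=eq$, so $q$ divides $1$. We conclude
  that $q=1$, that $e=r+1$, and that $\ell(R)=1+e+r=2e$.

  Write $a$ for the common value of the ranks $b_i$ with $i\le\kp$. For
  $i<\kp$ the submodule $\fm Z_i=\fm^2A_i$ of $Z_i$ gives an exact
  sequence
  \begin{equation}
    \label{layers}
    0\longrightarrow k^{ra}\longrightarrow Z_i\longrightarrow k^a
    \longrightarrow0 .
  \end{equation}

  (c): Set $d_j=\beta_j-r\beta_{j-1}$, where $\beta_{-1}=0$; thus
  $d_0=1$. Lemma~\ref{strand} applies to the minimal free resolution
  $\bF$ of $k$, and in view of (b) it yields
  \begin{equation}
    \label{monotone}
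    d_{j+1}-d_j=\beta_{j+1}-e\beta_j+r\beta_{j-1}\ge0
    \qquad\text{for } j\ge0 .
  \end{equation}
  Given $j\ge1$, choose $i$ with $i+j+1\le\kp$. From \eqref{layers} one
  gets an exact sequence
  \begin{equation*}
    \Tor^R_j(Z_i,k)\longrightarrow\Tor_j^R(k,k)^a\longrightarrow
    \Tor^R_{j-1}(k,k)^{ra},
  \end{equation*}
  whose first term has rank $a$ by \eqref{shift}. Hence
  $a\beta_j\le a+ra\beta_{j-1}$, that is, $d_j\le1$. It follows that
  $d_j=1$ for all $j\ge0$, which means $(1-rt)\PP^R_k(t)=1/(1-t)$.

  (c$'$): As $\bF$ is minimal, its differential makes the graded free
  $\gr_\fm(R)$-modules $\gr_\fm(F_j)(-j)$ into a complex. Its component
  of internal degree $0$ is $k$, and for $j\ge0$ its component of
  internal degree $j+1$ is $\LL_j(\bF)$. We have just seen that equality
  holds in \eqref{monotone}, so $\LL_j(\bF)$ is exact by
  Lemma~\ref{strand}. Thus $k$ has a linear free resolution over
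  $\gr_\fm(R)$, which is the definition of a Koszul algebra.

  (d): By \eqref{shift}, the modules $M_j=Z_{n-j-1}$ satisfy the
  hypothesis of Lemma~\ref{bass}. Since $e=r+1$, its conclusion reads
  $(1-t)(1-rt)\II_R(t)=(1-t)(r-t)$. \qed
\end{pfA}

\begin{pfB}
  Recall that $\Coker\partial_{i+2}\cong Z_i$. It was shown in
  \ref{proofA} that $b_i=a$ for $i\le\kp$, and \eqref{layers} gives
  $\ell(Z_i)=ae$ for $i<\kp$. This settles case (I). If $\kp$ is an
  integer, then also $\ell(Z_\kp)=\ell(A_\kp)-\ell(Z_{\kp-1})=ae$.
  Moreover, Lemma~\ref{strand} yields
  \begin{equation*}
    b_{i+1}-b_i\ge r(b_i-b_{i-1})\qquad\text{for all } i\in\BZ .
  \end{equation*}
  For $i=\kp$ the right-hand side is zero, and the inequality is strict:
  the first module in \eqref{ends} is then $\Soc Z_\kp/\fm Z_\kp\ne0$.
  By induction, $b_{i+1}>b_i$ for all $i\ge\kp$. \qed
\end{pfB}

\begin{pfC}
  $(i)\Rightarrow(ii)$: As $\mathcal H$ is not empty, Theorem~A(d) gives
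  $\mu^j=r^{j-1}(r^2-1)\ne0$ for $j\ge1$. If $\kp$ were an integer, then
  by \eqref{shift} the non-zero module $\Ext^j_R(k,R)$ would be a direct
  summand of $\HH^{\kp+j+1}(\bA^*)$ for every $j\ge1$, contrary to $(i)$.
  So $\bA$ is in case (I) of Theorem~B.

  $(ii)\Rightarrow(iii)$: The module $B^i=\im\partial_i^*$ is generated
  by $a$ elements, and $\fm B^i$ lies in $\fm^2A_i^*\cong k^{ra}$. Hence
  $c_i=ae-\ell(B^i)$ is non-negative, and
  \begin{equation*}
    \ell(\HH^i(\bA^*))=\ell(A_i^*)-\ell(B^{i+1})-\ell(B^i)=c_i+c_{i+1}.
  \end{equation*}
  If $l-1$ and $l+1$ lie in $\mathcal H$, then $c_l=0=c_{l+1}$, and so
  $l\in\mathcal H$.

  Finally, suppose $\mathcal H$ contains two of any three consecutive
  integers. Then $(i)$ holds, and hence $(iii)$. An integer outside
  $\mathcal H$ would have both of its neighbors in $\mathcal H$, which
  $(iii)$ forbids. \qed
\end{pfC}

\section{Concluding remarks}
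\label{sec:remarks}

Christensen and Veliche \cite[sec.~3]{CV} asked whether the vanishing
condition in Theorem~A(d) is always met. It is not: Hughes, Jorgensen,
and \c{S}ega \cite[2.4]{HJS} found an example with $\HH^i(\bA^*)\ne0$ for
all $i$. The conclusion of (d) holds all the same. We have not found this
statement in the literature. Its proof uses parts (a)--(c) and the
derived category $\mathsf D(R)$, with suspension $\Sigma$.

\begin{prp}
  \label{unconditional}
  The equality $\II_R(t)=(r-t)/(1-rt)$ holds with no assumption on the
  cohomology of $\bA^*$.
\end{prp}

\begin{proof}
  Keep the notation of \ref{proofA}, and fix $j\ge0$. We compute the rank
  of $\Ext^j_R(k,Z_i)$ for $i\ll0$ in two ways.

  \emph{Step 1.} We claim that the map
  $\Ext_R^j(k,Z_i)\to\Ext^j_R(k,k^a)$ induced by \eqref{layers} is zero
  when $i+m+1\le\kp$, where $m=a(\beta_0+\dots+\beta_j)$.

  If not, there are morphisms $k\to\Sigma^jZ_i\to\Sigma^jk$ in
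  $\mathsf D(R)$ whose composite $u$ is non-zero. Let $\bP$ be the
  subcomplex $\bF_{\le j}$ of $\bF$ and $\eta\colon\bP\to k$ the
  augmentation. Then $u\eta\ne0$, since by minimality the morphisms to
  $\Sigma^jk$ from $\bF$ and from $\bP$ are both identified with
  $\Hom_R(F_j,k)$. Consider the induced morphisms in $\mathsf D(R)$,
  \begin{equation*}
    \Hom_R(\bP,k)\longrightarrow\Hom_R(\bP,\Sigma^jZ_i)\longrightarrow
    \Hom_R(\bP,\Sigma^jk).
  \end{equation*}
  Their composite is non-zero on $\HH_0$, as it sends $\eta$ to $u\eta$.
  The outer terms are complexes of $k$-vector spaces with zero
  differential, so $k$ is a retract in $\mathsf D(R)$ of the middle term.

  Let $\bG$ be the minimal free resolution of $Z_i$; thus $G_p$ has rank
  $a$ for $0\le p\le m$. The middle term has the free resolution
  $\Hom_R(\bP,\Sigma^j\bG)$, whose component of degree $m$ is
  $\bigoplus_{p=0}^j\Hom_R(F_p,G_{m+p-j})$ and has rank at most $m$.
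  Applying $\Tor^R_m(-,k)$ to the retraction gives $\beta_m\le m$. But
  $\beta_m=1+r+\dots+r^m>m$ by Theorem~A(c). This proves the claim.

  Apply the claim to $j$ and, if $j>0$, to $j-1$. The long exact sequence
  of \eqref{layers} then shows that
  \begin{equation*}
    \rank_k\Ext_R^j(k,Z_i)=a(r\beta_j-\beta_{j-1})
    \qquad\text{for } i\ll0 .
  \end{equation*}

  \emph{Step 2.} For $i\le\kp$ let $\bQ$ be the complex
  $0\to A_i\to\cdots\to A_{i-j-1}\to0$, with $A_i$ placed in degree $0$.
  The cone of the inclusion $Z_i\to\bQ$ has homology only in degree
  $-j-1$. This explains the first isomorphism below, and the second is
  adjunction:
  \begin{equation*}
    \Ext^j_R(k,Z_i)\cong\Ext_R^j(k,\bQ)\cong\Ext^j_R(k\otimes_R\bQ^*,R).
  \end{equation*}
  As $\bQ$ is minimal,
  $k\otimes_R\bQ^*\cong\bigoplus_{p=0}^{j+1}\Sigma^pk^a$, whence
  \begin{equation*}
    \rank_k\Ext_R^j(k,Z_i)=a(\mu^0+\dots+\mu^j).
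  \end{equation*}

  The two steps give $\mu^0+\dots+\mu^j=r\beta_j-\beta_{j-1}$ for all
  $j\ge0$. That is, $\II_R(t)/(1-t)=(r-t)\PP^R_k(t)$, and Theorem~A(c)
  finishes the proof.
\end{proof}

\begin{rmk}
  Step~1 is a variant, for a finite range of degrees, of Avramov's
  theorem \cite{Avr} that non-zero homomorphic images of syzygies of $k$
  have Betti numbers of maximal growth. Step~2 is the standard
  computation of the Bass numbers of a bounded free complex. Its use for
  syzygy modules is in the spirit of Lescot \cite{Les86}; see also
  Iyengar, Maitra, and Tribone \cite{IMT}.
\end{rmk}

\end{document}
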